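\documentclass[twocolumn,amsmath,amssymb,nofootinbib,prl]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Comment on the exact conditions for Inverse Crystallization \\ in van Hemmen's Classical Spin-Glass model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

The model of van Hemmen (vH)~\cite{vH,vH2} is a frustrated classical magnet that can be solved without replicas. Its $N$ Ising spins have the energy $-\sum_{i<j}J_{ij}S_iS_j$, with $J_{ij}=J_0/N+(J/N)(\xi_i\eta_j+\xi_j\eta_i)$. The $\xi_i$ and $\eta_i$ are independent and share an even distribution of unit variance. The constant $J_0>0$ is a direct exchange, and $J>0$ stands for the Ruderman-Kittel-Kasuya-Yosida (RKKY) interaction. For Gaussian disorder the ground state is a spin glass (SG) if $J_0/J<x_c=2/\pi$, and a ferromagnet (FE) if $J_0/J>x_c$. Cuervo-Reyes~\cite{CR} observed that thermal damping of $J$ can turn the SG into a FE on heating. For $J(T)=J(0)e^{-\gamma T}$ he obtained the sufficient condition $\gamma J(0)\geq x_c^{-1}\ln(1/x_c)\approx0.709$. Inverse transitions are also known in spin-1 glasses~\cite{SS,CL}, and re-entrance has recently been proved for $p$-spin glasses~\cite{Pei}. For the original vH model, however, the condition of Ref.~\cite{CR} appears to be the only one available. The purpose of this comment is to find exactly how much damping is needed. We show that the threshold for exponential damping is zero for every distribution, and we determine the threshold for the full RKKY thermal factor with Gaussian and with finite-valued disorder.

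The two damping laws to be considered are
\begin{align}
J(T)&=J(0)\,e^{-\gamma T},\label{exp}\\
J(T)&=J(0)\,\gamma T/\sinh\gamma T.\label{sinh}
\end{align}
The first is that of Ref.~\cite{CR}, where $\gamma=\pi^2/T_F$ is estimated from the asymptotic RKKY envelope~\cite{Kim} and $T_F$ is the Fermi temperature. The second is the thermal factor of the RKKY oscillations in a degenerate electron gas~\cite{BC}. It has the same exponential decay rate but is quadratic at low $T$. A sample is specified by $x=J_0/J(0)$ and $\Gamma=\gamma J(0)$.

Our starting point is the solution of Refs.~\cite{vH,vH2}. With $\zeta=(\xi+\eta)/\sqrt2$ and $h=(J_0m+Jq\zeta)/T$, the free energy per spin is $-\max_{m,q}\Phi_T$, where
\begin{equation}
\Phi_T=T\av{\ln2\cosh h}-\tfrac12(J_0m^2+Jq^2).\label{Phi}
\end{equation}
Brackets denote expectations, and $q$ is $\sqrt2$ times the order parameter of vH. The equilibrium states are the global maxima of $\Phi_T$. They obey $m=\av{\tanh h}$ and $q=\av{\zeta\tanh h}$. A state is FE if $q=0\neq m$, and glassy if $q\neq0$. A glassy state is a SG if $m=0$ and mixed otherwise. We prove three statements.

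(A) \emph{For any distribution and $\gamma=0$, if FE is an equilibrium phase at some temperature, it is the only one at all lower positive temperatures.}

(B) \emph{For any distribution and any $\gamma>0$ in Eq.~(\ref{exp}), there is an interval of $x$ in which the sample is glassy at all sufficiently low temperatures and FE at a higher one. If $\xi$ takes finitely many values, such as $\pm1$, the same holds for Eq.~(\ref{sinh}). For Gaussian disorder and Eq.~(\ref{exp}), a SG becomes FE on heating whenever}
\begin{equation}
0<1-\frac{x}{x_c}\leq\frac{6\Gamma^2}{\pi^3+24\Gamma^2}.\label{window}
\end{equation}
\emph{As $\Gamma\to0$, this width is optimal up to $O(\Gamma^4)$.}

(C) \emph{For Gaussian disorder and Eq.~(\ref{sinh}), a sample with a SG ground state ($x<x_c$) becomes FE on heating if and only if $\sinh(\gamma J_0)>\gamma J(0)$. Such samples exist if and only if}
\begin{equation}
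\gamma J(0)>\pi g/2=2.7006\ldots,\label{thr}
\end{equation}
\emph{where $g=1.71926\ldots$ is the positive root of $\sinh g=\pi g/2$.}

To prove (A), put $a=J_0m/T$ and $b=Jq/T$. Then
\begin{equation}
G\equiv\Phi_T/T-\ln2=u(a,b)-TR^2/2,\label{G}
\end{equation}
where $u=\av{\ln\cosh(a+b\zeta)}$ and $R^2=a^2/J_0+b^2/J$. Suppose that $(a_1,0)$, with $a_1>0$, is a maximum at $T_1$, and that $(a_2,b_2)$, with $b_2\neq0$, is a maximum at $T_2<T_1$. Comparing the two points at both temperatures gives $(T_1-T_2)(R_2^2-R_1^2)\geq0$. If $R_1=R_2$, then $(a_1,0)$ is also a maximum at $T_2$. This is impossible because $\tanh a_1/a_1=T_1/J_0$. Hence $\lambda=R_1/R_2<1$. The point $(a_1/\lambda,0)$ has $R=R_2$, so optimality at $T_2$ gives $u(a_2,b_2)\geq\ln\cosh(a_1/\lambda)$.

Define $\psi$ by $\ln\cosh\lambda y=\psi(\ln\cosh y)$. Its slope is $\lambda\tanh\lambda y/\tanh y>0$. This slope increases strictly with $y>0$, since $d\ln\tanh y/d\ln y=2y/\sinh2y$ decreases. Thus $\psi$ is increasing and strictly convex. The support of $\zeta$ has at least three points, so $|a_2+b_2\zeta|$ is not constant. Jensen's inequality gives
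\begin{equation}
u(\lambda a_2,\lambda b_2)>\psi\big(u(a_2,b_2)\big)\geq\ln\cosh a_1 .
\end{equation}
But $(\lambda a_2,\lambda b_2)$ has $R=R_1$, which contradicts optimality at $T_1$. All maxima at $T_2$ therefore have $q=0$, and they are FE because $T_2<T_1<J_0$.

The reason for (B) is that the glass has no ground-state entropy, so that damping outweighs entropy at low $T$. Let
\begin{equation}
x_0=\sup_\mu\frac{\av{\zeta\mu}^2}{1-\av{\mu}^2},\label{x0}
\end{equation}
taken over functions $\mu(\zeta)\in[-1,1]$ with $|\av\mu|<1$. The choice $\mu=\mathrm{sgn}\,\zeta$ and the Cauchy-Schwarz inequality give $0<x_0\leq1$. As $T\to0$, $\Phi_T$ tends uniformly on $|m|,|q|\leq1$ to
\begin{equation}
\Phi_0=\av{|J_0m+J(0)q\zeta|}-\tfrac12[J_0m^2+J(0)q^2].
\end{equation}
If $x<x_0$, some $\mu$ has $J_0\av\mu^2+J(0)\av{\zeta\mu}^2>J_0$. Taking $m=\av\mu$, $q=\av{\zeta\mu}$ and using $|y|\geq\mu y$, we get $\max\Phi_0>J_0/2=\max_m\Phi_0(m,0)$. Such a sample is glassy at all sufficiently low $T$.

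It remains to show that, for every small enough $T$, all samples with
\begin{equation}
J_0=x_0\tilde J,\qquad \tfrac12[J(0)+J(T)]\leq\tilde J<J(0),\label{int}
\end{equation}
are FE at that temperature. Otherwise there are $T_n\to0$, samples obeying Eq.~(\ref{int}), and maxima $(m_n,q_n)$ with $q_n\neq0$. At a maximum,
\[
\Phi_T=\tfrac12(J_0m^2+Jq^2)+T\av{\sigma(h)},
\]
where $\sigma(h)=\ln2\cosh h-h\tanh h$ is bounded and $O(e^{-|h|})$. Equation~(\ref{x0}) with $\mu=\tanh h$ gives $J_0m^2+\tilde Jq^2\leq J_0$, whereas $\max\Phi_T\geq\Phi_T(1,0)>J_0/2$. Therefore
\begin{equation}
[J(0)-J(T_n)]\,q_n^2<4T_n\av{\sigma(h_n)}.\label{ent}
\end{equation}
Along a subsequence, $(m_n,q_n)$ tends to a maximum $(m,q)$ of $\Phi_0$ with $x=x_0$. There $J_0m+J(0)q\zeta\neq0$ almost surely, since an atom at zero would give $\Phi_0$ a convex kink in $m$. Thus $|h_n|\to\infty$ almost surely and $\av{\sigma(h_n)}\to0$. With Eq.~(\ref{exp}), inequality~(\ref{ent}) now forces $q_n\to0$. If $\zeta$ takes finitely many values, $\av{\sigma(h_n)}$ is exponentially small in $1/T_n$, and $q_n\to0$ follows with Eq.~(\ref{sinh}) as well.

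The limit is then $(\pm1,0)$, and by symmetry we may take $m_n\to1$. Write $q_n=\av{\zeta[\tanh(a+b\zeta)-\tanh a]}$. The slope of this chord of $\tanh$ is at most $\sech^2(a/2)$ if $|b\zeta|\leq a/2$, and at most $4/a$ otherwise. Dividing by $q_n$ gives
\[
1\leq\frac{J}{T_n}\sech^2\frac{J_0m_n}{2T_n}
+\frac{4J}{J_0m_n}\big\langle\zeta^2\,\mathbf 1_{2J|q_n\zeta|>J_0m_n}\big\rangle .
\]
Both terms tend to zero. This contradiction proves the first two assertions of (B).

From here on $\zeta$ is Gaussian. Put $t=T/J_0$, $\tau=T/J(T)$ and $v=b^2$, so that $G=u-ta^2/2-\tau v/2$ and $u_v=u_{aa}/2$. The Gaussian phase diagram~\cite{vH2} shows no mixed phase. Since this fact is needed at every temperature, we include a proof. At fixed $v>0$, the function $p=-u_{aaa}$ is the Gaussian convolution of the odd function $p_0=2\sech^2\tanh$:
\[
p(a)=\int_0^\infty\!\frac{dy}{\sqrt{2\pi v}}\,p_0(y)\,e^{-(a-y)^2/2v}\,(1-e^{-2ay/v}).
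\]
Each factor is positive and jointly log-concave for $a,y>0$. For the last one, note that $\ln(1-e^{-2r^2/v})$ is increasing and concave in $r$, and that $r=\sqrt{ay}$ is concave. Marginals of log-concave functions are log-concave~\cite{Pre}, so $p$ is log-concave on $a>0$.

At a maximum with $a,v>0$ we would have $t=u_a/a$, and hence
\[
-G_{aa}=\frac1a\int_0^a y\,p(y)\,dy\equiv I>0 .
\]
Also $G_{av}=-p/2$ and $G_{vv}=-p'/4$. The Hessian condition thus requires $Ip'\geq p^2$, and in particular $p'>0$. Log-concavity gives $p(y)\leq p(a)\exp[-(a-y)p'(a)/p(a)]$, whence $I<p^2/p'$. No such maximum exists.

The phase is therefore selected by the larger of
\begin{align}
P_F(t)&=\max_a\,[\ln\cosh a-ta^2/2],\\
P_G(\tau)&=\max_{v\geq0}\,[\av{\ln\cosh\sqrt v\zeta}-\tau v/2].
\end{align}
Each decreases strictly on $(0,1]$ and vanishes on $[1,\infty)$. For $t,\tau<1$ the maxima satisfy $\tanh a/a=t$ and $\chi(v)\equiv\av{\sech^2\sqrt v\zeta}=\tau$, and we have $P_F'=-a^2/2$ and $P_G'=-v/2$. The central estimate is
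\begin{equation}
P_G\big(\tau_*(t)\big)>P_F(t),\qquad \tau_*(t)=\frac{\sinh gt}{\sinh g},\label{key}
\end{equation}
for $0<t<1$. It says that the curve $\tau_*$, which joins the two ends of the SG-FE line, lies entirely on the SG side. We first bound $P_F$ and $P_G$, and then compare the bounds.

For $P_F$, the trial value $a=1/t$ gives the left half of
\begin{equation}
0<P_F(t)+\ln2-\frac1{2t}\leq e^{-1.9/t},\label{F1}
\end{equation}
for every $t>0$. The right half holds for $t\leq1/2$. Indeed, the middle expression is at most $e^{-2a}$ at the maximizing $a>0$, and $m=ta>0.95$ because $\tanh1.9>0.95$. For $\delta=1-t\in(0,1/2]$ we use the bound $\tanh a/a\leq(15+a^2)/(15+6a^2)$, a convergent of Lambert's continued fraction. It yields $dP_F/d\delta\leq1.5\,\delta/(1-1.2\,\delta)$, and so
\begin{equation}
P_F(t)\leq\frac{\delta^2}{1-\delta}\,(0.75-0.15\,\delta-0.06\,\delta^2).\label{F2}
\end{equation}
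To check this, note that both sides vanish at $\delta=0$, and that the derivative of the right side exceeds the bound on $dP_F/d\delta$ by $0.108\,\delta^4(1-2\delta)/[(1-\delta)^2(1-1.2\,\delta)]\geq0$.

For $P_G$, let $Y$ have the logistic density $\frac12\sech^2y$, so that $\ln2\cosh h=\av{|h+Y|}$. This law is a scale mixture of Gaussians~\cite{AM}. Its characteristic function is $\prod_{n\geq1}(1+k^2/4n^2)^{-1}$, so its random variance is $V=\sum_nE_n/2n^2$, with independent unit exponentials $E_n$. Thus $\av V=\pi^2/12$, $\av{V^2}=7\pi^4/720$, and
\begin{equation}
\av{\ln2\cosh\sqrt v\zeta}=\sqrt{x_c}\,\av{\sqrt{v+V}}.\label{mix}
\end{equation}
An upper bound on $P_G$ follows from $\sqrt{x_c(v+V)}\leq x_c/2\tau+\tau(v+V)/2$. A lower bound follows from $\sqrt{1+y}\geq1+y/2-y^2/8$ at the trial value $v=x_c/\tau^2$. Together they read
\begin{equation}
-\frac{7\pi^5\tau^3}{11520}\leq P_G(\tau)+\ln2-\frac1{\pi\tau}-\frac{\pi^2\tau}{24}\leq0.\label{G1}
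\end{equation}

At larger $\tau$ another lower bound is needed. Differentiating Eq.~(\ref{mix}) shows that
\[
M(v)\equiv x_c/\chi(v)^2=\av{(v+V)^{-1/2}}^{-2}.
\]
This function is analytic off $(-\infty,0]$. It maps the upper half-plane into itself, since the average then lies in the open fourth quadrant. A function with these properties that is positive on $(0,\infty)$ and has a finite limit at $0$ can be written as $M(0)+\beta v+\int v(v+s)^{-1}\nu(ds)$, with $\beta\geq0$ and a positive measure $\nu$ on $(0,\infty)$~\cite{SSV}. Here $M(0)=2/\pi$, $M'(0)=4/\pi$, and $M-v\to\pi^2/12$ at infinity. Therefore $\beta=1$, the mass of $\nu$ is $D=\pi^2/12-2/\pi=0.18584\ldots$, and
\[
\kappa\equiv\frac1D\int\frac{\nu(ds)}s=\frac{4/\pi-1}{D}=1.47\ldots<\frac\pi2 .
\]
Since $M\geq2/\pi+v$, we have $\chi^{-2}\geq1+\kappa v$. Jensen's inequality then gives
\[
v+\frac{\pi^2}{12}-M=\int\frac{\nu(ds)}{1+v/s}\geq\frac D{1+\kappa v}\geq D\chi^2 .
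\]
At $\chi=\tau$ this says $v\geq x_c(\tau^{-2}-1)-D(1-\tau^2)$. Integrating $P_G'=-v/2$ from $\tau$ to $1$, we obtain
\begin{equation}
P_G(\tau)\geq(1-\tau)^2\Big[\frac1{\pi\tau}-\frac D6(2+\tau)\Big].\label{G2}
\end{equation}

The comparison uses the constants $g^2=2.9558\ldots$, $\tau_*(1/2)=0.35898\ldots$ and $\tau_*'(1)=1.8333\ldots$. Take first $t\leq1/2$. The alternating series of $1/\sinh y$ through $y^5$, the series of $\sinh y$, and the convexity of $\tau_*$ give, respectively,
\begin{align*}
1/\pi\tau_*&\geq1/2t-g^2t/12+0.078\,t^3,\\
\pi^2\tau_*/24&\geq\pi t/12+0.128\,t^3,\\
7\pi^5\tau_*^3/11520&\leq0.186\,(0.718\,t)^3\leq0.069\,t^3 .
\end{align*}
Moreover $(\pi-g^2)t/12\geq0.061\,t^3$. By Eq.~(\ref{G1}), $P_G(\tau_*)+\ln2-1/2t\geq0.198\,t^3$. Since $t^{-3}e^{-1.9/t}$ increases on this range, the right side of Eq.~(\ref{F1}) is at most $8e^{-3.8}t^3<0.179\,t^3$. This proves Eq.~(\ref{key}) for $t\leq1/2$.

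For $1/2\leq t<1$, Eq.~(\ref{G2}) gives $tP_G(\tau_*)/\delta^2\geq U^2W$, where
\[
U=\frac{1-\tau_*}{\delta},\qquad
W=\frac{gt}{2\sinh gt}-\frac D6\,t\,(2+\tau_*).
\]
Taylor's formula reads $U=\tau_*'(1)-g^2\delta/2+\delta^2\rho(\delta)$. The remainder $\rho$ decreases with $\delta$, because $\tau_*'''$ increases with $t$. Evaluating $U$ at $\delta=1/2$ gives $\rho(1/2)=0.750\ldots>0.75$. Hence
\begin{equation}
U\geq1.833-1.478\,\delta+0.75\,\delta^2.\label{U}
\end{equation}
Next, $W$ is concave. The second derivative of its first term is $(g^2/2)(y/\sinh y)(L^2-L')$, where $y=gt$ and $L=\coth y-1/y$. The Langevin function $L$ is positive, increasing and concave. So $L^2-L'$ is at most its value at $y=g$, which is below $0.034$, and this second derivative is below $0.051$. That of the other term is at most $-(D/3)\tau_*'(1/2)<-0.054$. As $W>0.225$ at $t=1$ and $W>0.4065$ at $t=1/2$, concavity gives
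\begin{equation}
W\geq0.225+0.363\,\delta.\label{W}
\end{equation}
Multiplying out Eqs.~(\ref{U}) and (\ref{W}), subtracting Eq.~(\ref{F2}) and rounding the coefficients downwards, we find
\begin{align*}
\frac t{\delta^2}\,[P_G(\tau_*)-P_F]&\geq0.0059+0.15\,\delta-0.8\,\delta^2\\
&\quad+\delta^3(1.29-0.68\,\delta+0.2\,\delta^2).
\end{align*}
The last parenthesis is at least $1$ for $\delta\leq1/2$. The right side is thus at least $0.0059-0.01\,\delta+\delta(\delta-0.4)^2>0$, which completes the proof of Eq.~(\ref{key}).

Statement (C) now follows. With Eq.~(\ref{sinh}), a sample moves along $\tau(t)=\sinh(\gamma J_0t)/\Gamma$. If $\tau(1)>1$, then $P_F>0=P_G$ just below $t=1$, and the sample is FE there. Suppose instead that $\tau(1)\leq1$. The ratio $\tau/\tau_*$ is monotonic in $t$, because $y\coth y$ increases. It tends to $x/x_c<1$ as $t\to0$ and is at most $1$ at $t=1$. Hence $\tau\leq\tau_*$, and by Eq.~(\ref{key}) the sample is a SG for all $t<1$. No FE state exists for $t\geq1$. Finally, $\sinh\Gamma x>\Gamma$ has a solution $x<x_c$ exactly when $\Gamma x_c>g$, which is Eq.~(\ref{thr}).

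Return now to the exponential law, for which $\tau/t=xe^{\gamma T}$. By Eq.~(\ref{key}), a sample with $x<x_c$ is a SG at low $T$. By Eqs.~(\ref{F1}) and (\ref{G1}), it is FE whenever $1/2t\geq1/\pi\tau+\pi^2\tau/24$. With $y=\gamma T$, this condition is
\begin{equation}
\frac x{x_c}\geq e^{-y}+\frac{\pi^3}{24\Gamma^2}\,y^2e^y .
\end{equation}
Put $w=e^y-1$. Then $e^{-y}\leq1-w+w^2$ and $y^2e^y\leq w^2$, and the choice $w=12\Gamma^2/(\pi^3+24\Gamma^2)$ gives Eq.~(\ref{window}).

Conversely, let $\Gamma$ be small and let a sample with $x<x_c$ be FE at some $t<1$. Equation~(\ref{key}) gives $\tau>\tau_*\geq x_ct(1+g^2t^2/6)$. As $\gamma T\leq x_c\Gamma t$, this forces $t,\tau=O(\Gamma)$. The inequality $P_F\geq P_G$, with Eqs.~(\ref{F1}) and (\ref{G1}), then yields $\tau/x_ct\geq1+\pi t^2/6-O(\Gamma^4)$. Consequently,
\[
\frac x{x_c}\geq1-x_c\Gamma t+\frac{\pi t^2}6-O(\Gamma^4)\geq1-\frac{6\Gamma^2}{\pi^3}-O(\Gamma^4),
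\]
and (B) is proved.

The condition of Ref.~\cite{CR} expresses that a heating path from $x\leq x_c$ can reach the multicritical point $t=\tau=1$. When it fails, the samples of Eq.~(\ref{window}) have $\tau=xe^{\Gamma x}<1$ at $t=1$, where they are again a SG. They pass through the SG, FE, SG and paramagnetic phases, in this order. Their FE window closes below $T=J_0$, which is why a test at the multicritical point does not detect it.

For an estimate in real systems, take $\gamma=\pi^2/T_F$ as in Ref.~\cite{CR}, and a parabolic band with effective mass $m^*$ and carrier density $n_e$. Then $\gamma=2m^*k_B(3n_e/\pi)^{-2/3}/\hbar^2$, which is smaller by a factor $2\pi^2$ than the expression printed there. With $m^*_{\rm rel}=m^*/m_e$, Eq.~(\ref{thr}) becomes
\begin{equation}
m^*_{\rm rel}\,n_e^{-2/3}J(0)\gtrsim1.2\times10^{-15}\ {\rm K\,m^2}.
\end{equation}
This requires $m^*_{\rm rel}J(0)\gtrsim5\times10^3$~K at $n_e=10^{28}$~m$^{-3}$, but only $0.5$~K at $n_e=10^{22}$~m$^{-3}$. These figures are indicative, since the transition at threshold lies at $T\approx0.17\,T_F$ and Eq.~(\ref{sinh}) is the leading form for $T\ll T_F$. They suggest that, with Gaussian disorder, the effect should be sought at low carrier density or large effective mass. Finally, the threshold is not universal. With the same damping law, Eq.~(\ref{sinh}), a glassy ground state can give way to a FE only for $\gamma J(0)>2.7006\ldots$ if the disorder is Gaussian, whereas any $\gamma>0$ suffices if it is $\pm1$.

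\end{document}
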